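\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=3.5cm,right=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\HH}{\mathbf{H}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ud}{\mathsf{d}^\star}
\newcommand{\ub}{\mathfrak{b}^\star}
\newcommand{\F}[1]{\textup{(\textsc{f}#1)}}

\begin{document}
\title{On the independence of the axioms of upper density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HH$ be one of $\ZZ$, $\NN$, $\NN^+$, and let $K\in[1,\infty]$. A theorem of Leonetti and Tringali provides a real-valued function on $\PP(\HH)$ that is normalized, subadditive, $(-1)$-homogeneous and shift-invariant, has supremum $K$, and is not monotone. So monotonicity does not follow from their other axioms for an upper density.

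We give a short, self-contained proof, with a single formula for all $K$. The same formula shows that a null set of an upper quasi-density can have a subset of value $1$, obtained by deleting three points. We also include brief proofs of their theorems on the largest upper quasi-density and on the range of a quasi-density.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Many of the densities used in number theory obey the same few formal rules. Leonetti and Tringali \cite{LT} isolated five of them (Definition \ref{def:density} below) and proved that none follows from the others. Four of the five are dealt with by elementary examples. The substantial case is monotonicity, which is settled by \cite[Theorem 1]{LT}. That theorem also shows that the class of upper quasi-densities, studied further in \cite{LT17,LT22}, is strictly larger than the class of upper densities.

The proof in \cite[\S~3]{LT} multiplies the upper asymptotic density $\ud$ by a weight that is invariant under affine maps and does not increase when the set is enlarged. The weight depends on an index, defined through all the sets having an affine image almost contained in the given one. Three lemmas are used to compute the densities of certain unions of intervals, to verify six conditions on the index, and to tune the weights separately for $K=1$ and $K>1$. The same construction is used in \cite[\S~4]{LT17}, and we know of no other proof.

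We keep the idea of an invariant, non-increasing weight, which is due to Leonetti and Tringali \cite[Lemma 2]{LT}. However, we read the weight off \emph{three points} of the set, and attach it to the upper Buck density $\ub$ of \cite{Bu}. Our function is
\[
\theta^\star(X)=\max\bigl(\ud(X),\,w(X)\,\ub(X)\bigr),
\]
where $w(X)$ is the least integer part of $(z-y)/(y-x)$ over $x<y<z$ in $X$, truncated at $K$. The required properties of $w$ are visible from its definition. What makes the formula work is that a very lacunary set, on which $w$ is large, can still meet every residue class. The standard example is $\{j!+j: j\in\NN\}$, which is used for other purposes in \cite[\S~7]{LT} and \cite[Remark 3.6]{LT22}; see also \cite{PS}.

\subsection*{Plan of the paper}
In \S~\ref{sec:def} we recall the axioms and check them for $\ud$ and $\ub$. In \S~\ref{sec:indep} we prove the independence theorem (Theorem \ref{th:main}). Section \ref{sec:range}, which is not needed for that proof, derives Theorems 2 and 3 of \cite{LT} by counting residue classes. In \S~\ref{sec:closing} we apply the construction to two questions from \cite{LT}. No proof relies on a result from the literature or on the axiom of choice.

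\subsection*{Generalities}
We write $\NN$ and $\NN^+$ for the non-negative and the positive integers, and fix $\HH\in\{\ZZ,\NN,\NN^+\}$, with power set $\PP(\HH)$. The letters $k,m,n$ denote positive integers. For $X\subseteq\HH$ and $h\in\NN$ we put $k\cdot X+h:=\{kx+h:x\in X\}$ and $X^c:=\HH\setminus X$, and we let $r_m(X)$ be the number of residue classes modulo $m$ that meet $X$. We agree that $\inf\varnothing=\infty$ and $\infty\cdot0=0$.

\section{Upper densities and quasi-densities}\label{sec:def}

The following terminology comes from \cite[\S~2]{LT}.

\begin{definition}\label{def:density}
An \emph{upper density} on $\HH$ is a function $\mu^\star:\PP(\HH)\to\RR$ such that, for all $X,Y\subseteq\HH$, $k\in\NN^+$ and $h\in\NN$:
\begin{enumerate}[label=\textup{(\textsc{f}\arabic*)}]
\item $\mu^\star(\HH)=1$;
\item $X\subseteq Y$ implies $\mu^\star(X)\le\mu^\star(Y)$ \textup{(}monotonicity\textup{)};
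\item $\mu^\star(X\cup Y)\le\mu^\star(X)+\mu^\star(Y)$ \textup{(}subadditivity\textup{)};
\item $\mu^\star(k\cdot X)=\mu^\star(X)/k$ \textup{(}$(-1)$-homogeneity\textup{)};
\item $\mu^\star(X+h)=\mu^\star(X)$ \textup{(}shift-invariance\textup{)}.
\end{enumerate}
Replacing \F2 with the requirement that $\mu^\star\le1$ gives the notion of \emph{upper quasi-density}. For such a function, $\mu_\star(X):=1-\mu^\star(X^c)$ is the associated \emph{lower quasi-density}, and the restriction of $\mu^\star$ to $\{X:\mu_\star(X)=\mu^\star(X)\}$ is the \emph{induced quasi-density}.
\end{definition}

We shall handle \F4 and \F5 together, in the equivalent form
\begin{enumerate}[label=\textup{(\textsc{f}\arabic*)},start=6]
\item $\mu^\star(k\cdot X+h)=\mu^\star(X)/k$ for all $X\subseteq\HH$, $k\in\NN^+$ and $h\in\NN$.
\end{enumerate}
The upper asymptotic density and the upper Buck density of $X\subseteq\HH$ are
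\[
\ud(X):=\limsup_{n\to\infty}\frac{|X\cap[1,n]|}{n}
\qquad\text{and}\qquad
\ub(X):=\inf_{m\ge1}\frac{r_m(X)}{m}.
\]
Thus $\ub(X)$ is the infimum of the asymptotic densities of the periodic subsets of $\ZZ$ containing $X$, which is how it is defined in \cite{LT}; cf.~\cite[Theorem 1]{Pa} and \cite[Proposition 2.6]{LT22}. The next lemma is well known.

\begin{lemma}\label{lem:classical}
Both $\ud$ and $\ub$ are upper densities with values in $[0,1]$, and they vanish on finite sets.
\end{lemma}

\begin{proof}
Only \F3 and \F6 need an argument. For $\ud$, the former holds because $\limsup$ is subadditive, and the latter because $|(k\cdot X+h)\cap[1,n]|=|X\cap[1,n/k]|+O(1)$.

A class modulo $m$ splits into $n$ classes modulo $mn$, so
\begin{equation}\label{eq:refine}
\frac{r_{mn}(X)}{mn}\le\frac{r_m(X)}{m}.
\end{equation}
Hence, for all $m$ and $n$,
\[
\ub(X\cup Y)\le\frac{r_{mn}(X)+r_{mn}(Y)}{mn}\le\frac{r_m(X)}{m}+\frac{r_n(Y)}{n},
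\]
which gives \F3. By \eqref{eq:refine}, the infimum defining $\ub$ may be restricted to the multiples of $k$. Since $r_{km}(k\cdot X+h)=r_m(X)$, this gives \F6.
\end{proof}

\section{Independence of the axioms}\label{sec:indep}

As observed in \cite[\S~3]{LT}, the axioms other than \F2 present no difficulty. The constants $0$ and $1$ violate only \F1 and only \F4, respectively; the lower asymptotic density violates only \F3; and $X\mapsto1/\inf(X\cap\NN^+)$, with $1/\infty=0$, violates only \F5. For \F2 we use the test sets
\[
A_n:=\{j!+j: j>2n\}\subseteq\NN^+\qquad(n\ge1).
\]

\begin{lemma}\label{lem:test}
We have $\ud(A_n)=0$ and $\ub(A_n)=1$. Moreover, $z-y>n(y-x)$ whenever $x<y<z$ belong to $A_n$.
\end{lemma}

\begin{proof}
If $j>2n$, then $(j+1)!\ge(2n+2)\,j!\ge(n+1)(j!+j)$. So each element of $A_n$ exceeds $n+1$ times the previous one. This yields $\ud(A_n)=0$ and $z-y>ny>n(y-x)$. Finally, $j!+j\equiv j \pmod m$ for $j\ge m$, so $r_m(A_n)=m$ for every $m$.
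\end{proof}

We can now prove \cite[Theorem 1]{LT}.

\begin{theorem}\label{th:main}
For every $K\in[1,\infty]$ there is a function $\theta^\star:\PP(\HH)\to\RR$ that satisfies \F1, \F3, \F4 and \F5, is not monotone, and has supremum $K$. For $K=1$, it is an upper quasi-density but not an upper density.
\end{theorem}

\begin{proof}
For $X\subseteq\HH$, define
\[
w(X):=\min\Biggl(K,\ \inf_{\substack{x,y,z\in X\\ x<y<z}}\left\lfloor\frac{z-y}{y-x}\right\rfloor\Biggr)
\quad\text{and}\quad
\theta^\star(X):=\max\bigl(\ud(X),\,w(X)\,\ub(X)\bigr).
\]
If $w(X)=\infty$, then $|X|\le2$ and hence $\ub(X)=0$. So $\theta^\star$ is real-valued, and $0\le\theta^\star\le K$.

Ratios of differences are preserved by $x\mapsto kx+h$. Therefore $w(k\cdot X+h)=w(X)$, and $\theta^\star$ inherits \F6 from $\ud$ and $\ub$.

Enlarging a set cannot increase $w$, so
\[
w(X\cup Y)\,\ub(X\cup Y)\le w(X\cup Y)\bigl(\ub(X)+\ub(Y)\bigr)\le w(X)\,\ub(X)+w(Y)\,\ub(Y).
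\]
Thus $\theta^\star$ is the maximum of two subadditive functions, and it satisfies \F3.

Let $T:=\{1,3,4\}$. Since $\lfloor(4-3)/(3-1)\rfloor=0$, we have
\begin{equation}\label{eq:T}
\theta^\star(X)=\ud(X)\quad\text{whenever }T\subseteq X\subseteq\HH.
\end{equation}
Taking $X=\HH$ gives \F1. Lastly, Lemma \ref{lem:test} and \eqref{eq:T} give
\begin{equation}\label{eq:drop}
\theta^\star(A_n)\ge\min(K,n)\ge1
\qquad\text{and}\qquad
\theta^\star(A_n\cup T)=0
\end{equation}
for every $n$. Hence $\theta^\star$ is not monotone, and its supremum is $K$.
\end{proof}

\begin{remark}\label{rem:finite}
For $K<\infty$ one can do without $w$. Put
\[
\eta^\star(X):=
\begin{cases}
\ud(X)&\text{if }\ud(X)>0,\\
K\,\ub(X)&\text{otherwise}.
\end{cases}
\]
Then $\ud\le\eta^\star\le K$, and \F1 and \F6 follow from Lemma \ref{lem:classical}. If $\ud(X\cup Y)>0$, then $\eta^\star(X\cup Y)\le\ud(X)+\ud(Y)\le\eta^\star(X)+\eta^\star(Y)$. Otherwise $\eta^\star$ agrees with $K\ub$ on $X$, $Y$ and $X\cup Y$. So \F3 holds in both cases, while $\eta^\star(A_1)=K$ and $\eta^\star(A_1\cup2\cdot\HH)=\frac12$.
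\end{remark}

\section{Size and range of quasi-densities}\label{sec:range}

The arguments in this section are streamlined forms of known ones. The first is essentially that of \cite[Proposition 11]{LT}, and it proves \cite[Theorem 3]{LT}.

\begin{proposition}\label{prop:max}
Every upper quasi-density $\mu^\star$ satisfies $0\le\mu^\star\le\ub$. Consequently, $\ub$ is both the largest upper quasi-density and the largest upper density on $\HH$.
\end{proposition}

\begin{proof}
Applying \F3 with $Y=X$ gives $\mu^\star\ge0$, and \F4 gives $\mu^\star(\varnothing)=0$. Fix $X\subseteq\HH$ and $m\ge1$. Splitting $X+m$ into residue classes, we write it as a union of $r_m(X)$ sets $m\cdot S_h+h$ with $0\le h<m$. The shift by $m$ ensures that $S_h\subseteq\HH$ even when $\HH=\NN^+$. By \F3, \F6 and $\mu^\star\le1$,
\[
\mu^\star(X)=\mu^\star(X+m)\le\sum_h\frac{\mu^\star(S_h)}{m}\le\frac{r_m(X)}{m}.
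\]
So $\mu^\star\le\ub$, and the last assertion follows from Lemma \ref{lem:classical}.
\end{proof}

Next comes \cite[Theorem 2]{LT}. In place of the union of dyadic progressions used there, we take a sublevel set of the van der Corput sequence. The uniform distribution of that sequence with respect to the Buck density is known from work of Pa\v{s}t\'eka; see \cite{IPT,Pa17}.

\begin{theorem}\label{th:range}
Let $\mu^\star$ be an upper quasi-density on $\HH$. Then $\mu^\star$, $\mu_\star$ and the induced quasi-density all have range $[0,1]$.
\end{theorem}

\begin{proof}
All three take values in $[0,1]$, by Proposition \ref{prop:max}. For $x\in\HH$, let $e_i(x)\in\{0,1\}$ be the parity of $\lfloor x/2^i\rfloor$, and put
\[
\varphi(x):=\sum_{i\ge0}e_i(x)\,2^{-i-1},
\qquad
j_n(x):=\sum_{i=0}^{n-1}e_i(x)\,2^{n-1-i}.
\]
The map $j_n$ reverses the last $n$ binary digits. It therefore labels the classes modulo $2^n$ bijectively by $0,\dots,2^n-1$, and $j_n(x)\le2^n\varphi(x)\le j_n(x)+1$.

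Given $\alpha\in[0,1]$, let $X:=\{x\in\HH:\varphi(x)<\alpha\}$. Then $j_n<2^n\alpha$ on $X$ and $j_n\ge2^n\alpha-1$ on $X^c$, so that
\[
r_{2^n}(X)\le2^n\alpha+1\qquad\text{and}\qquad r_{2^n}(X^c)\le2^n(1-\alpha)+1.
\]
Letting $n\to\infty$ and using Proposition \ref{prop:max}, we get $\mu^\star(X)\le\alpha$ and $\mu^\star(X^c)\le1-\alpha$. Both are equalities, since $\mu^\star(X)+\mu^\star(X^c)\ge1$ by \F1 and \F3. Hence $\mu_\star(X)=\mu^\star(X)=\alpha$.
\end{proof}

\section{Closing remarks}\label{sec:closing}

Question 5 of \cite{LT} asks whether a null set of an upper quasi-density can have a non-null subset, and whether a finite change to a set can alter its value. The first part is also recorded as open in \cite[\S~2]{LT22}. The second part of Question 7 of \cite{LT} asks for a lower quasi-density that is not shift-invariant. Because our weight is sensitive to three points, it supplies all of these examples.

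\begin{corollary}
Let $\theta^\star$ be the upper quasi-density constructed in Theorem \textup{\ref{th:main}} for $K=1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are $Y\subseteq X\subseteq\HH$ with $|X\setminus Y|=3$, $\theta^\star(X)=0$ and $\theta^\star(Y)=1$.
\item If $\HH$ is $\NN$ or $\NN^+$, the lower quasi-density $\theta_\star$ is not shift-invariant.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $Y=A_1$ and $X=A_1\cup T$, and use \eqref{eq:drop}. For (ii), let $Z:=A_1^c$, so that $\theta_\star(Z)=0$. The complement of $Z+5$ is the union of $A_1+5$ and the finite set $\HH\setminus(\HH+5)$, which contains $T$. By \eqref{eq:T}, it follows that $\theta_\star(Z+5)=1$.
\end{proof}

The restriction on $\HH$ in (ii) is necessary: on $\ZZ$, shifts commute with complementation, so every lower quasi-density is shift-invariant.

\end{document}
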